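# Periodic stationary state and corrected temperature of a 1-D impact system with weak dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite-time averages of a particle bouncing inelastically on a sinusoidally vibrating platform are derived from the exact deterministic dynamics, for large driving amplitude and restitution coefficient $\gamma$ close to one. For most amplitudes and most initial conditions the stationary state is a single periodic orbit, closed by an episode of chattering. As the amplitude varies, the number of flights in a period is exponentially distributed on the scale $6.70\,(1-\gamma)^{-4}$. The velocities along this orbit follow the Rayleigh law with an explicit correction of order $1-\gamma$, which contains a logarithm. This gives the first corrections to the average velocity, its deviation, the root mean square velocity and the temperature. No random phase hypothesis is made.

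## I. Introduction

Low-dimensional mappings are a natural testing ground for statistical mechanics. Their equations are explicit, so one can ask whether thermal behavior follows from the dynamics alone. The question is delicate with dissipation, because the motion seen in a long simulation may be only a transient.

The impact system, or bouncer, is a standard example. A particle falls under gravity onto a platform vibrating with dimensionless amplitude $\epsilon$, and rebounds with restitution coefficient $\gamma$. Díaz, Livorati and Leonel [1] fitted a Rayleigh law to the stationary velocities of the complete model and assumed a uniform, independent phase. They obtained

$$\langle V\rangle=\sqrt{\pi T/2},\qquad V_{rms}=\sqrt{2T},\qquad T=\frac{(1+\gamma)\epsilon^2}{2(1-\gamma)}. \tag{1}$$

Related laws follow from kinetic theory and experiment [2–4] and from diffusion equations [5]. These derivations also assume randomness. For the conservative standard map there are rigorous diffusion limits over finite times [6], and positive metric entropy has recently been obtained [7]. Neither result determines a dissipative stationary state.

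A different picture is due to Luck and Mehta [8]. They argued that a typical particle eventually chatters and locks onto the platform, so that its motion becomes periodic after a transient that grows as $\gamma\to1$. Chattering is studied further in [9,10], and chaotic attractors can coexist with it [10,11].

Here we join the two pictures and go one order beyond Eq. (1). We find the law of the period of the locking orbit, with its exponent and its constant. The period is so long that this one orbit resolves the velocity distribution to better than order $1-\gamma$, and we compute the term of that order. To our knowledge both results are new.

The proofs adapt standard pairs [6,12], Lazutkin's coordinates [13], the generator form of Stein's method [14], and regeneration of Markov chains [15].

Section II defines the model and states the theorem. Section III analyzes the collisions and reduces the dynamics to a Markov chain. Section IV derives the thermal properties and completes the proof, and Sec. V concludes.

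## II. The model, the mapping and the stationary state

We use the complete model in the units of [1]. Gravity equals $1$ and the platform has height $-\epsilon\sin t$. A collision reverses the relative velocity and multiplies it by $\gamma$. We write $\delta=1-\gamma$.

A *flight* is an excursion above the collision zone $|y|\le\epsilon$, and $V_n$ is the speed at which the $n$th flight leaves the zone. Its square differs from that of the preceding rebound velocity by at most $4\epsilon$, which is negligible compared with $T$.

The particle *locks* if it makes infinitely many collisions in finite time. As in [8], it then rides on the platform until the platform's acceleration falls below $-1$. Since one locking event contains infinitely many collisions, we average over flights.

After any locking the particle follows the same *launch orbit*. Its first flight has speed $V_0$ and returns to the zone at time $\theta_0$, where

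$$V_0=\epsilon-1,\qquad \theta_0=\pi+\arcsin(1/\epsilon)+\sqrt{\epsilon^2-1}+\epsilon-1 . \tag{2}$$

Let $N=N(\epsilon,\gamma)\le\infty$ be the number of flights before this orbit locks again. If $N<\infty$ the orbit is periodic, and every orbit that ever locks has the infinite-time averages

$$\langle\varphi\rangle=\frac1N\sum_{n=0}^{N-1}\varphi\big(V_n/\sqrt T\big). \tag{3}$$

A *test function* $\varphi$ is a smooth function on $[0,\infty)$ whose derivatives of every order grow at most polynomially. With $\gamma_E$ denoting Euler's constant, put

$$\rho(x)=xe^{-x^2/2},\qquad r(x)=-\frac{x^4-8x^2+8}{16}-\frac18\Big(\ln\frac{x^2}{2}+\gamma_E\Big), \tag{4}$$

$$L=\int_0^\pi\sin^{2/3}t\,dt=\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(4/3)},\qquad \Lambda=\frac{L^3}{24\pi}\approx0.149 . \tag{5}$$

Let $\mathbb P_E$ denote the fraction of amplitudes $\epsilon$ in the window $[E,E+\pi]$.

**Theorem.**

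**(a)** *Fix $\gamma<1$ close to $1$. For every $v_0\ge4$ and almost every $v_0>0$, the fraction of phases for which a particle entering the zone with speed $\epsilon v_0$ eventually locks tends to $1$ as $\epsilon\to\infty$.*

**(b)** *For every $s\ge0$,*

$$\lim_{\gamma\uparrow1}\ \limsup_{E\to\infty}\ \big|\mathbb P_E(\Lambda\delta^4N>s)-e^{-s}\big|=0 .$$

**(c)** *For every test function $\varphi$ and every $\eta>0$,*

$$\lim_{\gamma\uparrow1}\ \liminf_{E\to\infty}\ \mathbb P_E\Big(N<\infty\ \text{ and }\ \Big|\langle\varphi\rangle-\int_0^\infty\varphi\,\rho\,(1+\delta r)\,dx\Big|<\eta\delta\Big)=1 .$$

Part (a) is the scenario of [8] and is only preparatory. The main results are (b) and (c). In both, the number of flights tends to infinity before any limit in the parameters is taken.

Below, $\gamma$ is close to $1$, and $c,C$ are positive constants independent of $\gamma$.

## III. Statistical description of the collisions

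### A. Encounters with the platform

Divide heights and velocities by $\epsilon$. Gravity becomes $g=1/\epsilon$, and the platform has height $h=-\sin t$ and velocity $w=-\cos t$.

An *encounter* begins when the particle enters the zone, at time $\theta$ with speed $v$. It ends a time $D_g$ later, when the particle leaves with speed $S_g$. The exact mapping is

$$v'=S_g(v,\theta),\qquad \theta'=\theta+D_g(v,\theta)+2\epsilon v' . \tag{6}$$

Until Sec. III C we put $g=0$, write $S=S_0$, and take $\theta$ between the crests $-\pi/2$ and $3\pi/2$. The path is a convex polygon. If it has finitely many contacts, it leaves the zone before the next crest. If these contacts are also transversal, we call the encounter *regular*; then $S_g$ and $D_g$ are locally analytic in $(v,\theta,\gamma,g)$. If there are infinitely many collisions, the encounter locks and we put $S=1$, in accordance with Eq. (2).

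A tangent to the falling arc $[-\pi/2,0]$ stays above the platform at all earlier times. A tangent to the rising arc $[\pi,3\pi/2]$ stays above it at all later times. Hence only the first contact can lie on the falling arc, and only the last on the rising arc. All others lie in the *valley* $(0,\pi)$, where contacts are transversal.

Let $P_\gamma$ be the kernel of the Markov chain $v_{n+1}=S(v_n,\theta_n)$ with independent uniform phases, and let $\ell(v)$ be its locking probability. We also allow $\gamma>1$, in which case we keep only regular encounters.

The area form on the space of straight lines is $v\,dv\,d\theta$ for entering lines. It is $u\,du\,dt$ for lines meeting the platform at time $t$ with relative speed $u$, so each collision multiplies it by $\gamma^2$. The reversal $t\to\pi-t$ replaces $\gamma$ by $1/\gamma$. For regular encounters with exactly $k$ collisions we therefore have

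$$v\,dv\,P^{(k)}_\gamma(v,dv')=\gamma^{-2k}\,v'dv'\,P^{(k)}_{1/\gamma}(v',dv). \tag{7}$$

**Lemma 1.**

(i) *Always $S\le\gamma v+1+\gamma$. The time of the first collision has density at most $(1+w/v)_+/2\pi$. For $v\ge4$ this is the exact density, there is one collision, and $S=\gamma v+(1+\gamma)w$.*

(ii) *$S\ge c\min(v,1)^2$, and $S\le C\sqrt v$ for $v\le1$. Moreover $P_\gamma v^{-1/2}\le\frac12v^{-1/2}+C$.*

(iii) *Given $v_1\in(0,1)$, let $a=v_1/10$. For $v\ge v_1$, the encounters with a single collision within time $a$ of a crest have probability $a/\pi$. On these "crest encounters", $S$ has a density on $|S-\gamma v|<(1+\gamma)\sin a$ lying between two positive constants that depend on $v_1$.*

*Proof.* (i) The velocity is never below $-v$, and the first collision satisfies $v\,d\theta=(v+w)\,dt$. For $v\ge4$ both the incoming and the outgoing speeds exceed $1$.

(ii) Every contact has $h\ge1-2\pi v$, hence $|w|\le\sqrt{4\pi v}$. This gives the upper bound, and reversal gives the lower one. If $S\le4v<1$, the first collision has $-v\le w\le4v$, an event of probability at most $Cv$. So for $v\le1$ the mean of $S^{-1/2}$ is at most $(4v)^{-1/2}+Cv\,(cv^2)^{-1/2}$. For $v>1$ it is bounded.

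(iii) The two lines through such a collision spend a time at most $a^2/v_1$ in the zone. During that time the platform is slower than the particle, so there is no other contact. The rest follows from (i) and the collision rule. ∎

**Lemma 2.** *For $v=1$, for $v\ge4$, and for almost every $v$, almost every phase gives either locking or a regular encounter with $\partial_\theta S\ne0$.*

*Proof.* For encounters with one collision, $\partial_\theta S\neq0$ almost everywhere by the collision rule.

Fix $v$ and $k\ge2$. Start a path with a collision at time $t_1$ and incoming velocity $-v$, disregarding its past. Let $U\subset(-\pi/2,\pi)$ be a component of the open set of $t_1$ for which the first $k$ contacts exist and are transversal. The velocity $s_k$ after the $k$th collision is analytic on $U$.

Take a limit of these paths at an endpoint of $U$. By the properties of the tangents, no segment acquires an interior contact, so some collision becomes tangential. A tangent at a point of $[0,\pi]$ contains no chord from that point lying above the platform. If the tangency occurs there, the adjacent segments shrink to a point, and by induction all segments do. Thus every endpoint is of at least one of three types:

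- (A) The first contact is tangential at some $t<0$. This forces $v<1$.
- (B) The $k$th contact is tangential at some $t>\pi$.
- (C) All contacts merge, and $s_k\to-v$.

Suppose that $s_k$ equals a constant $S>0$ on $U$. Type (C) is then excluded. At an endpoint of type (B), $S$ determines the final tangent line, and tracing backward determines $t_1$. So at most one endpoint has type (B), and another has type (A) alone. In particular $v<1$.

At that endpoint, varying $t_1$ rotates the first outgoing line about the point of tangency, to first order and at a nonzero rate. Sliding the tangent line along the arc does the same. Hence $S$ is a critical value of the analytic function that assigns to a tangent of the falling arc its velocity after $k-1$ further transversal collisions. These critical values form a null set.

If $\partial_\theta S$ vanished on a set of regular points of positive area, it would vanish on a rectangle. There $S=S(v)$, and $S'\ne0$ because the encounter map is a local diffeomorphism. The critical values would then fill an interval, a contradiction. For $v=1$ we have already shown that $s_k$ is not a positive constant, which suffices by analyticity.

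It remains to exclude tangencies. Tangent lines and their preimages have zero area, which settles almost every $v$. For $v=1$, the first contact is tangential for only one phase. The set of $t_1\in U$ whose $k$th outgoing line is tangent to the rising arc is closed in $U$ and is locally an analytic zero set. It is therefore countable or equal to $U$. In the second case $s_k>0$ and $t_k<\pi$ throughout $U$, so none of (A), (B), (C) can occur, which is impossible. For $k=1$ the same argument applies to $(-\pi/2,0)$ and $(0,\pi)$, since $s_1\to-1$ at $t_1=0$. ∎

### B. The locking region

Call a locking encounter *robust* if all encounters with nearby $(v,\theta)$ and small $g\ge0$ also lock. For fixed $\kappa\in(0,1)$, let $\ell_\kappa(v)\ge\ell(v)$ be the probability of more than $\kappa/\delta$ collisions.

**Lemma 3.** *There is no locking for $\gamma=1$. For small $\delta>0$, almost every locking encounter is robust. As $\delta\to0$, the support of $\ell_\kappa$ shrinks to $\{1\}$, $\sup\ell_\kappa\to0$, and*

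$$\int\ell_\kappa\,v\,dv\le C_\kappa\delta^3,\qquad \int\ell\,v\,dv=\Lambda\delta^3\,[1+o(1)] .$$

*Proof.* **Step 1: two inequalities.** Let $t$ and $t'=t+\tau$ be consecutive collisions in the valley, with outgoing relative speeds $u$ and $u'$. Then

$$u=\frac1\tau\int_t^{t'}(t'-s)\sin s\,ds,\qquad \frac{u'}\gamma=\frac1\tau\int_t^{t'}(s-t)\sin s\,ds . \tag{8}$$

Since $\sin s/s$ decreases, there are $0<b_-\le b_+\le1$ with $u=b_+\tau(2t+t')/6$ and $u'/\gamma=b_-\tau(t+2t')/6$. Therefore

$$\frac{\gamma t'^2}{u'}-\frac{t^2}{u}\ge\frac{6(t^2+3tt'+t'^2)}{(2t+t')(t+2t')}\ge3,\qquad \frac{(\pi-t)^2}{u}-\frac{\gamma(\pi-t')^2}{u'}\ge3 . \tag{9}$$

The second inequality follows from the first by symmetry.

A valley collision preceded by $n$ others thus has $t^2/u\ge3n$. One followed by $n$ others has $(\pi-t)^2/u\ge3(1+\gamma+\dots+\gamma^{n-1})$. This excludes locking for $\gamma=1$. For $\gamma<1$, locking requires $(\pi-t)^2/u\ge3/\delta$ throughout.

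In an encounter with more than $\kappa/\delta$ collisions, it follows that every valley collision has $u\le C_\kappa\delta$. The line arriving at the first of them is almost tangent, and it is not below the platform at $t=0$. Every tangent at a point of $(0,\pi]$ is below the platform at $t=0$. So, as $\delta\to0$, the line tends to the tangent at $0$, which meets the platform nowhere else. The first collision therefore occurs at time $o(1)$, and $v=1+o(1)$. With Lemma 1(i), this proves the claims on the support and the supremum.

**Step 2: a normal form.** Put

$$X=\int_0^t\sin^{2/3}s\,ds,\qquad I=\frac{u}{\sin^{1/3}t},\qquad p=\frac{\min(X,L-X)}{I}\asymp\frac{\sin^2t}{u}.$$

For large $p$ the next collision lies in the valley, with $\tau=(2u/\sin t)[1+O(1/p)]$. By Eq. (8), both $u'/(\gamma u)$ and $(\sin t'/\sin t)^{1/3}$ equal $1+\frac13\tau\cot t+O(p^{-2})$. Hence

$$X'=X+2I\,[1+O(1/p)],\qquad I'=\gamma I\,[1+O(p^{-2})],\qquad \gamma p'=p\pm2+O(1/p). \tag{10}$$

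The sign is $+$ in the first half of the valley, $X\le L/2$, and $-$ in the second half. By symmetry, a collision with large $p$ also has a predecessor in the valley.

**Step 3: the threshold.** Fix a large $p_*$. Let $\Sigma$ be the set of collisions in the first half with $p\ge p_*$ whose predecessor has $p<p_*$.

For small $\delta$, every encounter with more than $\kappa/\delta$ collisions meets $\Sigma$ exactly once. Indeed, its first valley collision has $p<p_*$, and its steps have $\tau=O(\sqrt\delta)$ by Eq. (8). So either it has infinitely many collisions in the first half or it has one with $X$ close to $L/4$. In both cases $p$ exceeds $p_*$, after which $p$ increases throughout the first half.

Consider $J=I+\delta X/2$. In the first half, once $p\ge p_*$, Eq. (10) gives $1+\delta p\le p'-p\le p$ and

$$|J'-J|\le CI\,(p^{-2}+\delta/p)\le CJ\,(p'-p)/p^2 .$$

So $J$ changes by a factor $1+O(1/p_*)$ between $\Sigma$ and the first collision with $X\ge L/2$. On $\Sigma$ we have $J=I[1+O(\delta p_*)]$.

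If no collision has $X\ge L/2$, the particle locks and $J$ tends to a limit at most $\delta L/4$. Otherwise, at the first such collision,

$$\delta p-2=(\delta L-2J)/I,\qquad I\le J .$$

From then on $\gamma(p'-p)=\delta p-2+O(1/p)$, and there are two cases.

- If $\delta p-2>C/p_*$, then $p$ grows geometrically and $\sum1/p<\infty$. So $L-X$ has a positive limit and the particle locks.
- If $\delta p-2<-C/p_*$, then $p$ falls below $p_*$, and Step 1 excludes locking.

On $\Sigma$, the locking set therefore lies between the two sets $I\le(1\mp C/p_*)\,\delta L/2$. The encounters counted by $\ell_\kappa$ lie in $I\le C_\kappa\delta$, because $u\le C_\kappa\delta$ at the middle of the valley if they reach it.

**Step 4: areas.** We have $u\,du\,dt=I\,dI\,dX=I^2dI\,dp$. For $I=O(\delta)$, Eq. (10) shows that $\Sigma$ is the strip

$$p_*\le p<p_*+2+O(1/p_*+\delta p_*).$$

By Eq. (9), each of its points is reached from an entering line after $O(p_*)$ collisions. These change area by the factor $\gamma^{O(p_*)}\to1$. This gives the bound on $\ell_\kappa$, and also

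$$2\pi\int\ell\,v\,dv=\frac23\Big(\frac{\delta L}{2}\Big)^3\,[1+O(1/p_*)+o(1)] .$$

Now let $p_*\to\infty$.

**Step 5: robustness.** Near a point of $(0,\pi)$ the relative acceleration $\sin t+g$ is bounded below. There $\tau\le Cu$ and $u'\le\gamma u(1+Cu)$, with $C$ depending on the point. Once $u$ is small enough it decays geometrically. Hence an encounter with transversal collisions accumulating in $(0,\pi)$ is robust.

If the collisions accumulate at $\pi$, then eventually $c/\delta\le p\le3/\delta$, by Steps 1 and 3. After $n$ further collisions the state lies in a set of area at most $C\delta^{-1}(\gamma+C\delta^2)^{3n}=o(\gamma^{2n})$. Pulling back multiplies area by $\gamma^{-2n}$, so these encounters have zero area. ∎

### C. From the mapping to the chain

Fix $\gamma<1$. Call a speed *good* if almost every phase gives either robust locking or a regular encounter with $\partial_\theta S\ne0$. By Lemmas 2 and 3, almost every speed and every speed $v\ge4$ is good. The speed $1$ has the same property outside a set of phases of probability at most $\ell(1)$.

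As $E\to\infty$, a *standard curve at height $\bar v$* is a graph $\theta\mapsto(\epsilon,v)$ over an interval of length $2\pi+o(1)$, carrying a probability density $[1+o(1)]/2\pi$, such that

$$\epsilon\in[E,E+\pi],\qquad |d\epsilon/d\theta|\le1,\qquad v\to\bar v,\qquad dv/d\theta\to0$$

uniformly. The ensemble of part (a) is a standard curve. By Eq. (2), so is the launch orbit under $\mathbb P_E$, with $\bar v=1$.

**Lemma 4.** *Start the mapping (6) on a standard curve at a good height $\bar v$. For each $n$, the joint law of the speeds and locking events of the first $n$ encounters, stopped at the first locking, converges to that of the chain started at $\bar v$. For $\bar v=1$ this holds after discarding probability at most $\ell(1)$.*

*Proof.* We use induction on $n$. Up to arbitrarily small probability, cover the phases by finitely many disjoint compact intervals. On each of them the limiting encounter is either robustly locking or regular with $\partial_\theta S\ne0$.

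On an interval of the second kind, Eq. (6) gives, along the curve,

$$\frac{dv'}{d\theta}=\partial_\theta S+o(1),\qquad \frac{d\theta'}{d\theta}=2E\,[\partial_\theta S+o(1)].$$

Cut the image into pieces of $\theta'$-length $2\pi$ and discard the incomplete end pieces, which have probability $O(1/E)$. Each remaining piece comes from a $\theta$-interval of length $O(1/E)$. Its conditional density is therefore asymptotically uniform, and it is a standard curve.

The piece containing the image of a given $\theta$ has height $S(\bar v,\theta)$, which is good for almost every $\theta$. The induction hypothesis and dominated convergence finish the proof. ∎

## IV. Thermodynamics and discussion

Write $P=P_\gamma$. By Lemma 1(i) the chain enters $(0,3/\delta]$ and stays there. For $4\le v\le3/\delta$, the increment $\Delta=(1+\gamma)w-\delta v$ is bounded. The phase averages of $w^2$ and $w^4$ are $1/2$ and $3/8$, so

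$$\begin{aligned}
\mathbb E\Delta&=\frac{1+\gamma}{2v}-\delta v, & \mathbb E\Delta^2&=2-4\delta+\delta^2v^2+O(\delta^2),\\
\mathbb E\Delta^3&=\frac3v-6\delta v+O\Big(\frac\delta v+\delta^2v+\delta^3v^3\Big),\quad & \mathbb E\Delta^4&=6+O(\delta+\delta^2v^2).
\end{aligned} \tag{11}$$

### A. The invariant measure and the locking rate

**Lemma 5.** *The chain has a unique invariant probability $\mu$ and locks almost surely from every speed. The measure $\mu$ is absolutely continuous apart from an atom of mass $\alpha=\mu(\ell)>0$ at $v=1$. There is a regeneration time $n_*$ with*

$$\mathbb E_vn_*\le C\big(\delta^{-1}\ln\delta^{-1}+v^{-1/4}\big)\qquad(v\le3/\delta),$$

*before which the expected number of visits to $[1/2,2]$ is at most $C$.*

*Proof.* Lemma 1(ii) and Jensen's inequality give $Pv^{-1/4}\le v^{-1/4}-1$ for small $v$. For large $v$, Eq. (11) gives

$$(P-1)(\ln v-1/v)=-\delta-v^{-3}+O(\delta/v+\delta^2+v^{-4})\le-\delta/2 .$$

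By optional stopping, the mean time to reach a fixed compact interval $\mathcal K\supset[1/2,2]$ obeys the stated bound.

By Lemma 1(iii), $P(v,dv')\ge c\,dv'$ for $v\in\mathcal K$ and $|v'-v|\le a$. Split the chain on $[1,1+a]$ using this minorization [15, Ch. 5]. From $\mathcal K$ it then regenerates within a bounded number of steps with probability at least $c$. So the expected number of visits to $\mathcal K$ before regeneration is bounded. This gives both estimates and positive recurrence.

The measure $\mu$ dominates a multiple of length on $[1/2,2]$, so $\alpha>0$ by Lemma 3. If $N$ is the time of the first locking, Kac's formula reads

$$\mu(\psi)=\alpha\,\mathbb E_1\sum_{n<N}\psi(v_n). \tag{12}$$

Lemma 2 now gives the absolute continuity. ∎

By Lemma 1(i), $Pv^{2j}\le\gamma^{2j}v^{2j}+C_j(1+v^{2j-2})$. Induction on $j$ and Lemma 1(ii) give

$$\mu(v^{2j})\le C_j\delta^{-j},\qquad \mu(v^{-1/2})\le C . \tag{13}$$

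**Lemma 6.** *For $R\ge1$ we have $\mu(0,R]\le C\delta R^2$. As $\delta\to0$, $\mu/\delta$ converges weakly to $v\,dv$ on bounded intervals, and $\alpha=\Lambda\delta^4[1+o(1)]$.*

*Proof.* **Step 1: a Laplace transform.** Let $z=\delta+\mu(0,4)$, $f=e^{-\lambda v^2}$ with $0\le\lambda\le1$, and $G(\lambda)=(\delta+2\lambda)\mu(f)$. For $v\ge4$, Taylor's formula and Eq. (11) give

$$(P-1)f=2\lambda\,[(\delta+2\lambda)v^2-2]\,f+O\big(\lambda\delta+\lambda\delta^2v^2+\lambda^{3/2}e^{-\lambda v^2/2}\big).$$

For $v<4$ the left side and the main term are both $O(\lambda)$. Integrating against $\mu$ and using Eq. (13),

$$|G'(\lambda)|\le Cz+C\lambda^{-1/2}G(\lambda/2),\qquad G(0)=\delta.$$

Gronwall's inequality, applied to the running maximum of $G$, yields

$$|G(\lambda)-\delta|\le Cz\sqrt\lambda,\qquad \mu(0,R]\le CzR^2\quad(R\ge1). \tag{14}$$

**Step 2: a density bound.** Let $Q$ be the part of $P$ with regular encounters of at most $\kappa/\delta$ collisions. Let $Q^\circ$ be the part of $Q$ with a single collision within $a$ of a crest and with outgoing speed at least $v_1$. Put

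$$W=1+b\,(v+v^{-1/2}),\qquad m=W\,v\,dv .$$

The constants $v_1$, $b$ and $\kappa$ are chosen small, in this order.

Let $\hat P=P_{1/\gamma}$. For $v<v_1$, Lemma 1 gives $\hat PW\le1+\frac34bv^{-1/2}$. For $v\ge v_1$, the encounters of $\hat P$ other than crest encounters contribute at most

$$(1-a/\pi)(1+bv/\gamma)+\tfrac12bv^{-1/2}+Cb .$$

Both bounds are at most $(1-2c)W$. The factor $\gamma^{-2k}$ in Eq. (7) is at most $e^{3\kappa}$, so

$$m(Q-Q^\circ)\le(1-c)\,m .$$

The kernel $Q^\circ$ has a bounded density, supported on $|v'-\gamma v|\le1$. Equation (14) therefore gives $\mu Q^\circ\le Cz\,m$.

Take $M=C/c$ and let $\sigma=(\mu-Mz\,m)^+$. From $\mu=\mu P$ and the last two estimates,

$$\sigma\le\sigma(Q-Q^\circ)+\mu(P-Q).$$

By Lemmas 2 and 5, the last term has mass $\beta=\mu(\ell_\kappa)$. Also $Q^\circ1\ge a/\pi$ on $[2v_1,\infty)$. Comparing total masses gives $\sigma[2v_1,\infty)\le C\beta$. Lemma 3 then gives $\beta\le Cz\delta^3+o(\beta)$, and so

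$$\beta+\sigma[2v_1,\infty)\le Cz\delta^3 . \tag{15}$$

**Step 3: the local limit.** Let $\nu$ be a vague limit of $\mu/z$ along a sequence $\delta\to0$. No mass escapes to $0$, because $F=v^{-1/2}1_{v\le1}$ satisfies $PF\le F/2+C\,1_{v<4}$, whence $\mu(F)\le Cz$. Since $v_1$ may be arbitrarily small, Eq. (15) shows that $\nu$ is absolutely continuous.

At $\gamma=1$ almost every encounter is regular, and $S$ is continuous in $(v,\theta,\gamma)$ at regular encounters. Together with the bounds on $S$ in Lemma 1, this gives $\nu P_1=\nu$.

We use the following result [15, Chs. 8 and 10]. An irreducible chain is recurrent if it has a nonnegative function that is superharmonic off a petite set and has petite sublevel sets. A recurrent chain has a unique $\sigma$-finite invariant measure up to scale.

By Lemma 1(iii), $P_1$ is irreducible and compact subsets of $(0,\infty)$ are petite. Take a function equal to $v^{-1/2}$ near $0$ and to $\ln\ln v$ near infinity. It is superharmonic near $0$ by Lemma 1(ii). Near infinity its drift is $-(v\ln v)^{-2}+O(v^{-3})$, by Eq. (11). Since $v\,dv$ is invariant by Eq. (7), we get $\nu=A\,v\,dv$ for some $A\ge0$.

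It follows that $G(\lambda)/z\to A$ for every $\lambda>0$. Letting $\lambda\to0$ in Eq. (14) gives $\delta/z\to A$. The definition of $z$ then gives $1=A+8A$. Thus $z\sim9\delta$, which proves the first two claims.

**Step 4: the locking rate.** Write $\mu-\sigma=\delta\,q(v)\,v\,dv$. Then $q\le CW$, and $q\to1$ weakly on compact subsets of $[2v_1,\infty)$.

By Lemma 1(ii), $P\ell$ vanishes below $2v_1$ when $v_1$ is small. Use $\alpha=\mu(P\ell)$, Eq. (15), $\sup\ell\to0$ and Eq. (7). They give

$$\alpha=\delta\int\ell(v)\;\mathbb E\big[\gamma^{-2k}q(\hat S(v,\theta));\,k\le\kappa/\delta\big]\,v\,dv+o(\delta^4),$$

where $\hat S$ and $k$ refer to regular encounters with restitution $1/\gamma$. The quantity averaged is bounded for $v$ near $1$.

Apply Lemma 2 at $v=\gamma=1$. Up to arbitrarily small probability, the phases are covered by finitely many compact intervals on which the encounter is regular and $\partial_\theta S\ne0$. On each interval $k$ is constant, and $\hat S(v,\cdot)$ converges in $C^1$ to a diffeomorphism as $(v,\gamma)\to(1,1)$. The density of $\hat S$ therefore converges in $L^1$.

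Since $q$ is locally bounded and tends weakly to $1$, the expectation tends to $1$ uniformly on the support of $\ell$. Lemma 3 completes the proof. ∎

### B. The corrected distribution

Let $x=V/\sqrt T=v\sqrt{2\delta/(1+\gamma)}$, and let $\mathcal R\varphi=\int\varphi\rho\,dx$.

**Lemma 7.** *For every test function, $\mu(\varphi(x))=\mathcal R\varphi+\delta\,\mathcal R(r\varphi)+o(\delta)$.*

*Proof.* Define

$$\mathcal Lf=f''+\Big(\frac1x-x\Big)f',\qquad \mathcal Mf=\frac{x^2-3}{2}f''+\Big(\frac1{2x}-x\Big)f'''+\frac14f''''.$$

The equation $\mathcal Lf=\varphi-\mathcal R\varphi$ is solved by $f'=\rho^{-1}\int_0^x(\varphi-\mathcal R\varphi)\rho$. This $f$ is smooth on $[0,\infty)$ with $f'(0)=0$. Writing the integral as $-\int_x^\infty$ and using the equation shows that $f$ is a test function.

Taylor's formula, with Eq. (11) for $v\ge4$, gives

$$(P-1)f-\delta\mathcal Lf=\begin{cases}\delta^2\mathcal Mf+O\big(\delta^{5/2}(1+x)^C\big),&v\ge4,\\[3pt] \frac12\delta f''(0)\,(Pv^2-v^2-4)+O(\delta^{3/2}),&v<4.\end{cases} \tag{16}$$

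Integrate against $\mu$. Equation (13) and Lemma 6 first show that $\mu(\varphi)\to\mathcal R\varphi$ for every test function. The bound $\mu(0,R]\le C\delta R^2$ makes $1/x$ uniformly integrable on $v\ge4$. So $\mu(\mathcal Mf;\,v\ge4)\to\mathcal R(\mathcal Mf)$.

On $v<4$ we use the local limit of Lemma 6 and the continuity of $S$ at regular encounters. The result is

$$\mu(\varphi)-\mathcal R\varphi=-\delta\Big[\mathcal R(\mathcal Mf)+\frac B2f''(0)\Big]+o(\delta),\qquad B=\int_0^4(P_1v^2-v^2-4)\,v\,dv .$$

The constant $B$ involves encounters with arbitrarily many collisions, but invariance of $v\,dv$ determines it. Let $\phi$ have bounded support and equal $v^2$ on $[0,6]$. With a bar denoting the uniform phase average,

$$\int_0^4(P_1-1)\phi\;v\,dv=-\int_4^\infty(P_1-1)\phi\;v\,dv=\overline{\int_4^{4+2w}(y-w)\,y^2\,dy}=32+\frac12 .$$

Hence $B=1/2$.

Three integrations by parts give

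$$\mathcal R(\mathcal Mf)+\frac14f''(0)=\int_0^\infty\Big(-\frac14+x^2-\frac{x^4}4\Big)e^{-x^2/2}f'\,dx=\int_0^\infty\rho\,r'f'\,dx .$$

Since $\rho\mathcal Lf=(\rho f')'$, the right side equals $-\mathcal R(r\mathcal Lf)$. Finally $\mathcal Rr=0$, so it equals $-\mathcal R(r\varphi)$. ∎

### C. Averages over the periodic orbit

It remains to show that a single cycle samples $\mu$ accurately enough.

For bounded $\psi$ with $\mu(\psi)=0$, the function $\hat\psi(v)=\mathbb E_v\sum_{n<n_*}\psi(v_n)$ solves $\hat\psi-P\hat\psi=\psi$ [15, Ch. 17]. It lies in $L^2(\mu)$ by Lemma 5 and Eq. (13). Start the chain at $1$. Because $v_N=v_0$,

$$\sum_{n<N}\psi(v_n)=\sum_{n<N}\big[\hat\psi(v_{n+1})-P\hat\psi(v_n)\big].$$

The right side is a stopped martingale. By Eq. (12),

$$\mathbb E_1\Big(\sum_{n<N}\psi(v_n)\Big)^2=\frac{\mu(2\psi\hat\psi-\psi^2)}{\alpha}\le\frac{2\mu(|\psi\hat\psi|)}{\alpha}. \tag{17}$$

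*The period.* Take $\psi=\ell-\alpha$. Lemma 5 gives

$$|\hat\psi|\le C\sup\ell+C\alpha\,(\delta^{-1}\ln\delta^{-1}+v^{-1/4}).$$

The right side of Eq. (17) is then $o(1)$. Thus $\sum_{n<N}\ell(v_n)-\alpha N\to0$ in probability.

For $\lambda>0$, the product over $j<\min(n,N)$ of $(1+\lambda1_{j=N-1})/(1+\lambda\ell(v_j))$ is a bounded martingale in $n$. Hence

$$\mathbb E_1\prod_{j<N}\frac1{1+\lambda\ell(v_j)}=\frac1{1+\lambda}.$$

Since $\sup\ell\to0$, the sum $\sum_{n<N}\ell(v_n)$ converges in law to an exponential variable of mean $1$. By Lemma 6, so does $\Lambda\delta^4N$.

*The averages.* Truncate $\varphi$ at the level $\delta^{-1/4}$. By Eqs. (12) and (13), the remainder changes the cycle average by $O(\delta^2)$ in probability.

For the centered bounded part, Lemma 5 gives $\mu(|\psi\hat\psi|)\le C\delta^{-3/2}\ln\delta^{-1}$. We know that $N$ is of order $\alpha^{-1}\asymp\delta^{-4}$ in probability. So Eq. (17) gives

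$$\frac1N\sum_{n<N}\varphi(x_n)-\mu(\varphi)=O\big(\delta^{5/4}\sqrt{\ln\delta^{-1}}\big)=o(\delta)$$

in probability. With Lemma 7, this proves the statements of (b) and (c) for the chain.

*Return to the deterministic system.* For fixed $\gamma$, the chain locks within $n$ steps with probability tending to $1$ as $n\to\infty$. Lemma 4 therefore proves (a).

Applied to the launch orbit, Lemma 4 shows that the law of $(N,\langle\varphi\rangle)$ under $\mathbb P_E$ converges to its counterpart for the chain, apart from probability at most $\ell(1)$. Since $\ell(1)\to0$ as $\gamma\to1$, parts (b) and (c) follow. ∎

### D. Discussion

Take $\varphi=x^j$ in part (c). With $H_s=\Gamma'(1+s)/\Gamma(1+s)+\gamma_E$,

$$\langle V^j\rangle=(2T)^{j/2}\,\Gamma\Big(1+\frac j2\Big)\Big[1-\delta\Big(\frac{j(j-2)}{16}+\frac{H_{j/2}}8\Big)+o(\delta)\Big]. \tag{18}$$

Here and below, $o(\delta)$ is meant in the sense of part (c).

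One can also define a temperature without counting collisions or flights, as the time average $T_{kin}$ of $\dot y^2$. A flight lasts $2V$ and contributes $2V^3/3$ to $\int\dot y^2dt$. The encounters considered above last a bounded time, and are negligible as $\epsilon\to\infty$. In that limit $T_{kin}=\langle V^3\rangle/(3\langle V\rangle)$.

The table lists the resulting values, with $\omega^2=\langle V^2\rangle-\langle V\rangle^2$.

| Observable | Leading value | Correction factor, up to $o(\delta)$ |
|---|---|---|
| $\langle V\rangle$ | $\sqrt{\pi T/2}$ | $1-\frac{3-4\ln2}{16}\,\delta$ |
| $V_{rms}$ | $\sqrt{2T}$ | $1-\frac1{16}\,\delta$ |
| $\omega$ | $\sqrt{(2-\pi/2)T}$ | $1-\frac{4-\pi(3-4\ln2)}{16(4-\pi)}\,\delta$ |
| $T_{kin}$ | $T$ | $1-\frac13\,\delta$ |

In particular,

$$T_{kin}=\epsilon^2\Big[\frac1{1-\gamma}-\frac56+o(1)\Big].$$

The correction cannot be absorbed in a new temperature, because $r$ contains $x^4$ and $\ln x$. The logarithm also means that no finite polynomial expansion around the Rayleigh law reproduces it.

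The exponent $4$ has a simple origin. The locking region has area of order $\delta^3$, and the stationary density there is of order $\delta$. For $\gamma=0.999$ the asymptotic scale of the period is about $7\times10^{12}$ flights, which explains why the periodicity is hard to see numerically. The simulations of [1] count every collision, at finite amplitude and over finite times, so we do not use them as a test of the coefficients above.

## V. Final remarks and conclusions

For strong driving and weak dissipation, the stationary state of the complete impact system is, for most amplitudes and initial phases, a single periodic orbit. Its number of flights is exponentially distributed on the scale $24\pi L^{-3}(1-\gamma)^{-4}$. Its velocity distribution is $\rho\,[1+(1-\gamma)r]$ to first order. Equation (1) is recovered as the leading term of true infinite-time averages, and the next term is explicit.

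The theorem takes $\epsilon\to\infty$ before $\gamma\to1$, and the proof gives no explicit size for the required amplitude. It says nothing about the exceptional amplitudes and initial conditions, where other attractors may occur. It also does not cover the static wall approximation, which has no locking mechanism.
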